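# Epidemic thresholds for the non-linear SIS process: arbitrary graphs, and exact asymptotics on stars and cliques

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, and let $N_v(S)$ be the number of neighbours of $v$ in $S$. Fix $p=1+\alpha>0$. In the non-linear SIS process $\xi_t\subseteq V$, infected vertices recover at rate $1$, and a healthy vertex $v$ becomes infected at rate $\lambda N_v(\xi_t)^p$. Let $T$ be the extinction time.

Throughout, $c,C>0$ depend only on $p$ and may change from line to line. We write $H_n$ for the $n$-th harmonic number.

### Previous results

To my knowledge, the best rigorous threshold results for $p\ne1$ are those of Friedrich, Göbel, Klodt, Krejca and Pappik [1]. For cliques and stars, they locate the transition from logarithmic to super-polynomial $\mathbb ET$ up to polylogarithmic factors. Their bounds appear in the table below.

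More is known for $p=1$.

- On any graph with spectral radius $\rho$, the condition $\lambda\rho\le1-\varepsilon$ gives $\mathbb ET=O(\log n)$ [2].
- On any connected graph, $\lambda>\lambda_c(\mathbb Z)$ gives almost exponential survival [3].
- On stars, $\log\mathbb ET\sim\lambda^2n$ in the regime $\lambda\to0$ with $\lambda^2n$ large [4]. Cator and Van Mieghem [5] solved the balance equations on stars, and Jo [6] found the exact asymptotics of $\mathbb ET$ for fixed $\lambda$.

For the related problem of bond percolation, $1/\rho$ was recently identified as the critical probability of essentially any finite graph [7].

### New results

We improve [1] in two directions. For $p\ge1$, we determine the threshold of **every connected graph** up to polylogarithmic factors. For stars and cliques, we **close all the gaps** in [1].

For $X,Y\subseteq V$, not necessarily disjoint, put $e(X,Y)=\sum_{v\in Y}N_v(X)$. Define
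$$\Lambda=\Lambda_p(G)=\max_{1\le|X|\le|Y|}\frac{e(X,Y)}{|X|^{1/(p+1)}\,|Y|^{p/(p+1)}}.$$

**Theorem 1 (all graphs).** Let $p\ge1$. Let $G$ be connected, with $n\ge2$ vertices, maximum degree $\Delta$ and degeneracy $d$.

(a) Put $R=\min\{\Lambda H_n,\ (d^p\Delta)^{1/(p+1)}\}$. If $\lambda\le(72R)^{-p}$, then $\mathbb ET\le\log_2n+3$ from every initial state.

(b) If $n\ge n_0(p)$ and $\lambda\ge C(\log n)^{p(p+5)}\Lambda^{-p}$, then $\mathbb ET\ge n^{\log n}$ from a suitable single infected vertex. From the fully infected state, $\mathbb P(T\le t)\le t\,n^{-\log n}$ for all $t>0$.

So the threshold is $\Lambda^{-p}$ up to polylogarithmic factors.

To evaluate it, note that $e(X,Y)\le\Delta|X|$ and $e(X,Y)\le d(|X|+|Y|)$. These give $\Lambda\le\Delta$ and $\Lambda^{p+1}\le(2d)^p\Delta$, while a largest star gives $\Lambda^{p+1}\ge\Delta$. Up to polylogarithmic factors, the threshold is therefore:

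- $\Delta^{-p}$ on every regular graph, with no expansion assumption;
- $\Delta^{-p/(p+1)}$ on every tree or planar graph;
- $(ts^p)^{-p/(p+1)}$ on $K_{s,t}$ with $s\le t$.

For $p=1$ we have $\Lambda\le\rho\le2\Lambda H_n$ by (1) below. Thus (b) is a converse to the spectral bound of [2], up to a polylogarithmic factor.

**Theorem 2 (stars).** Let $p>0$. Consider the star with $n$ leaves, with only the centre initially infected. Put $\beta=\lambda^{p+1}n^p$.

(a) Let $W_k=\prod_{i=1}^k(1+\lambda i^{p-1})$. Let $(Z_t)$ be the chain on $\{0,\dots,n\}$ with birth rate $\lambda(n-k)$, death rate $k+\lambda k^p$, and $Z_0=0$. Let $Z=Z_\tau$, where $\tau\sim\mathrm{Exp}(1)$ is independent of the chain. Then, for all $n$ and $\lambda$,
$$\mathbb ET=\mathbb E\Big[W_Z+\sum_{i=1}^{Z}\frac{W_{i-1}}i\Big].$$

(b) There is $\delta=\delta(p)>0$ such that, as $n\to\infty$ with $1\le\beta\le n^\delta$,
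$$\mathbb ET\sim\frac{\log n}{p+1}+\frac{e^{\beta/p}}{\beta}.$$

(c) If in addition $e^{\beta/p}/\beta=\omega(\log n)$, then $T/\mathbb ET\to\mathrm{Exp}(1)$ in distribution.

**Theorem 3 (cliques).** Consider $K_n$ with one initially infected vertex.

(a) Let $p<1$ and $M=(\lambda n)^{1/(1-p)}$. If $M\to\infty$ and $M=o(\sqrt n)$, then
$$\mathbb ET\sim\frac{(2\pi)^{p/2}}{\sqrt{1-p}}\,M^{p/2-1}e^{(1-p)M}.$$

(b) Let $p>1$. Let $x\in(0,1)$ solve $1-x=e^{-px}$, and put $c_*=x^{1-p}/(1-x)$. Write $\lambda=c_*n^{-p}e^{s/n}$. If $s=o(\sqrt n)$, then
$$\mathbb ET\sim1+\frac{(2\pi)^{p/2}(1-x)}{\sqrt{1-p(1-x)}}\,(xn)^{p/2-1}e^{xs}.$$

Since $T$ is stochastically increasing in $\lambda$, these formulas give necessary and sufficient conditions for arbitrary sequences $\lambda(n)$. In the table, $\ell_2=\log\log n$ and $\ell_3=\log\ell_2$.

| Graph | $\mathbb ET$ | Sufficient, by [1] | Necessary and sufficient |
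|---|---|---|---|
| Star | $O(\log n)$ | $\beta=O(1)$ | $\beta\le p(\ell_2+\ell_3)+O(1)$ |
| Star | $n^{\omega(1)}$ | $\beta=\omega(\log^4n)$ | $\beta=\omega(\log n)$ |
| Clique, $p<1$ | $O(\log n)$ | $M=O(1)$ | $(1-p)M\le\ell_2+(1-\frac p2)\ell_3+O(1)$ |
| Clique, $p<1$ | $n^{\omega(1)}$ | $M=\omega(\log n)$ | $M=\omega(\log n)$ |
| Clique, $p>1$ | $O(\log n)$ | $\lambda n^p=o(1)$ | $xs\le(1-\frac p2)\log n+\ell_2+O(1)$ |
| Clique, $p>1$ | $n^{\omega(1)}$ | $\lambda n^p=\omega(\log^{p-1}n)$ | $s/\log n\to+\infty$ |

By Theorem 2(c) and monotonicity, $\beta=\omega(\log n)$ also makes $T$ itself super-polynomial with high probability.

The star rows show that some polylogarithmic gap in Theorem 1 is unavoidable. The exponent $p(p+5)$ is not optimised. For $p<1$, cliques show that the formula $\Lambda^{-p}$ fails, and we do not treat general graphs in that case.

### Graphical construction

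Give each vertex an independent rate-one Poisson process of *recovery marks*. Also give it an independent unit-intensity Poisson process of *infection points* $(t,h)\in(0,\infty)^2$. A point at $v$ infects $v$ if its *height* $h$ is at most $\lambda N_v(\xi_{t-})^p$.

This coupling shows that the process is monotone in the initial state, the graph, $\lambda$ and $p$.

## 2. Fast extinction: proof of Theorem 1(a)

Put $r=p+1$ and $q=r/p$, so that $1/r+1/q=1$. We show that the $\ell^q$ norm of the vector of infection probabilities contracts, whatever the correlations between vertices.

**Step 1: an orientation with small norm.** Order the vertices so that each has at most $d$ later neighbours. Let $B_{vu}=1$ if $u$ is a later neighbour of $v$, and $B_{vu}=0$ otherwise. The adjacency matrix is $B+B^{\mathsf T}$. We claim that
$$\|B^{\mathsf T}\|_{q\to q}=\|B\|_{r\to r}\le R.\tag{1}$$

The equality is duality. For $z\ge0$, Hölder's inequality gives
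$$\|Bz\|_r^r\le d^p\sum_{v,u}B_{vu}z_u^r\le d^p\Delta\|z\|_r^r.$$
It remains to prove the bound $\Lambda H_n$.

Some subgraph has minimum degree $d$. Taking $X=Y$ to be its vertex set shows that $d\le\Lambda$. Hence, for all $X,Y$,
$$\mathbf 1_Y^{\mathsf T}B\mathbf 1_X\le\Lambda|X|^{1/r}|Y|^{1/q}.$$
For $|X|\le|Y|$ this follows from the definition of $\Lambda$. For $|X|>|Y|$ it holds because the left side is at most $d|Y|$.

If $z\ge0$ has decreasing rearrangement $z^*$, then
$$\int_0^\infty|\{z>t\}|^{1/r}dt=\sum_iz_i^*\big(i^{1/r}-(i-1)^{1/r}\big)\le\sum_iz_i^*\,i^{-1/q}\le\|z\|_rH_n^{1/q}.$$
The same holds with $q$ and $r$ exchanged. Integrating over the level sets of $y,z\ge0$ gives $y^{\mathsf T}Bz\le\Lambda H_n\|y\|_q\|z\|_r$. This proves (1).

**Step 2: an inequality for arbitrary random sets.** Let $S\subseteq V$ be random. Put $y_v=\mathbb P(v\in S)$ and $\phi_v=\mathbb E\min\{1,\lambda N_v(S)^p\}$. We claim that
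$$\|\phi\|_q\le\tfrac1{18}\|y\|_q.\tag{2}$$

Let $\theta=2\lambda^{1/p}$, so that $\theta R\le1/36$. Write $N_v(S)=N_v^-+N_v^+$, where $N^-=B^{\mathsf T}\mathbf 1_S$ and $N^+=B\mathbf 1_S$. By considering which summand is larger, and using $\min\{1,u^p\}\le u$, we get
$$\min\{1,\lambda N_v(S)^p\}\le\theta N_v^-+(\theta N_v^+)^p.$$

Minkowski's inequality gives $\mathbb E(N_v^+)^p\le(By^{1/p})_v^p$, where powers of vectors are taken coordinatewise. Since $pq=r$, (1) gives
$$\|\phi\|_q\le\theta\|B^{\mathsf T}y\|_q+\theta^p\|By^{1/p}\|_r^p\le\big(\theta R+(\theta R)^p\big)\|y\|_q.$$
This proves (2).

**Step 3: contraction.** Let $x_v(t)=\mathbb P(v\in\xi_t)$. Fix $t$, and let $z_v$ be the probability that $v$ changes from healthy to infected during $(t,t+1]$. We apply Step 2 to $S=\bigcup_{t\le u\le t+1}\xi_u$, whose marginals satisfy $y\le x(t)+z$.

The number of infections of $v$ in $(t,u]$ has the continuous compensator
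$$\Theta(u)=\int_t^u\mathbf 1\{v\notin\xi_w\}\,\lambda N_v(\xi_w)^p\,dw,$$
and $\Theta(t+1)\le\lambda N_v(S)^p$. Stopping when $\Theta$ reaches $1$, as in Lenglart's inequality, gives
$$z_v\le\mathbb E\min\{1,\Theta(t+1)\}+\mathbb P(\Theta(t+1)\ge1)\le2\phi_v.$$

By (2), $\|z\|_q\le(\|x(t)\|_q+\|z\|_q)/9$, so $\|z\|_q\le\|x(t)\|_q/8$. Also $x(t+1)\le e^{-1}x(t)+z$. Since $e^{-1}+1/8<1/2$, we obtain $\|x(t+1)\|_q\le\frac12\|x(t)\|_q$.

For integers $k\ge0$ it follows that
$$\mathbb P(T>k)\le\|x(k)\|_1\le n^{1/r}\|x(k)\|_q\le n2^{-k}.$$
Summing $\min\{1,n2^{-k}\}$ over $k$ proves (a). ∎

## 3. Long survival: proof of Theorem 1(b)

From the fully infected state, monotonicity gives $\mathbb P(T>kt)\le\mathbb P(T>t)^k$. Hence $\mathbb P(T\le t)\le t/\mathbb ET$, a standard observation (see [3]). It therefore suffices to prove the first assertion.

Keep $r=p+1$. Put $\ell=\log n$ and $L=C_1\ell^{p+5}$, where $C_1$ is a large constant chosen in Step 3. The constants $c$ below do not depend on $C_1$. Assume that $\lambda\ge3(L/\Lambda)^p$.

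Suppose first that $\Lambda<L$. Then our process dominates the linear contact process of rate $3$, and $3>2\ge\lambda_c(\mathbb Z)$ by [8]. Schapira and Valesin [3, Theorem 1.2] prove that, on any connected $n$-vertex graph and from any nonempty set, this linear process survives for time $\exp(cn/\log^2n)$ with probability at least $c$. This settles the case.

Now suppose that $\Lambda\ge L$. Put $K=\lceil\Lambda/L\rceil$, so that $1\le K\le2\Lambda/L\le\Lambda\le n$. By monotonicity we may lower $\lambda$ to $K^{-p}$ and pass to subgraphs.

**Step 1: extracting a bipartite subgraph.** Let $X_0,Y_0$ attain $\Lambda$. Put
$$e_0=e(X_0,Y_0),\qquad a=e_0/|X_0|,\qquad b=e_0/|Y_0|.$$
Then $ab^p=\Lambda^r$ and $a\ge b$, so $a\ge\Lambda$.

Every $v\in Y_0$ has $N_v(X_0)\ge b_0:=\lceil b/r\rceil$. This is trivial if $|Y_0|=1$. Otherwise remove $v$ from $Y_0$, and exchange the roles of the two sets if they had equal size. Maximality then gives
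$$e_0-N_v(X_0)\le e_0(1-1/|Y_0|)^{1/r}\le e_0-b/r.$$

Let $X_1$ contain each vertex of $X_0$ independently with probability $\theta=\frac12\min\{1,K/b_0\}$. A vertex $v\in Y_0$ lies outside $X_1$ with probability at least $1/2$, independently of $N_v(X_1)$. Moreover, $N_v(X_1)$ dominates a binomial variable of mean $\frac12\min\{b_0,K\}\ge\frac12$. By the Paley–Zygmund inequality, that variable is at least half its mean with probability at least $1/12$. Hence
$$\frac{\mathbb E\sum_{v\notin X_1}\min\{N_v(X_1),K\}^r}{\mathbb E|X_1|}\ \ge\ c\,\frac ab\cdot\frac{\min\{b_0,K\}^r}{\theta}\ \ge\ c\Lambda K^p.$$
For the last inequality, the middle expression is at least $c\,ab^p=c\Lambda^r$ if $b_0\le K$, and at least $c\,aK^p$ otherwise.

Fix a nonempty outcome $X_1$ for which the sum is at least $c\Lambda K^p|X_1|$, and put $Y=V\setminus X_1$. Keep exactly $\min\{N_v(X_1),K\}$ edges from each $v\in Y$ to $X_1$, and delete all other edges. From now on, $N$ refers to this bipartite graph. For $U\subseteq X_1$, define
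$$\psi(U)=\sum_{v\in Y}N_v(U)^r.$$

Choose a nonempty $X\subseteq X_1$ maximising $\psi(X)/|X|^{1+1/\ell}$. (Maximising a slightly perturbed density is a device from the theory of sublinear expanders, going back to Komlós and Szemerédi.) Delete $X_1\setminus X$ and put $m=|X|$. Since $n^{1/\ell}=e$, we have, for all $v\in Y$ and $U\subseteq X$,
$$N_v(X)\le K,\qquad\psi(X)\ge c\Lambda K^pm,\qquad\psi(U)\le(|U|/m)^{1+1/\ell}\psi(X).\tag{3}$$

**Step 2: large sets have many common neighbours.** Let $\kappa=c_0/\ell$, with $c_0=c_0(p)>0$ so small that
$$(1-\kappa)^{-r}(\tfrac12+\kappa)^{1+1/\ell}\le\tfrac12-\kappa.$$
Call $U\subseteq X$ *large* if $|U|\ge(\frac12-\kappa)m$.

Give $v\in Y$ the weight $N_v(X)^r$. For large $U$, the vertices with $N_v(U)<\kappa N_v(X)$ have total weight at most
$$(1-\kappa)^{-r}\psi(X\setminus U)\le(\tfrac12-\kappa)\psi(X).$$
So for large $U,U'$, vertices of total weight at least $2\kappa\psi(X)$ have both $N_v(U)\ge\kappa N_v(X)$ and $N_v(U')\ge\kappa N_v(X)$. Using (3), $\lambda=K^{-p}$ and $\Lambda\ge LK/2$, we obtain
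$$\sum_{v\in Y}\lambda N_v(U)^pN_v(U')\ge2\kappa^{p+2}\lambda\psi(X)\ge DKm,\qquad D:=cC_1\ell^3.\tag{4}$$

**Step 3: a stable set of configurations.** Call $\xi$ *good* if
$$\sum_{v\in\xi\cap Y}N_v(U')\ge DKm/48\quad\text{for every large }U'.$$
We show that, for a suitable $C_1$,
$$\xi_0\text{ good}\ \Longrightarrow\ \mathbb P(\xi_1\text{ is not good})\le e^{-2\ell^2m}.\tag{5}$$

We use the following Chernoff bound. A sum of independent $[0,K]$-valued variables with mean at least $u$ is below $u/2$ with probability at most $e^{-u/(8K)}$. We reveal the randomness in $[0,1]$ in three stages.

*(i) Recovery marks on $Y$.* Let $Y^\circ$ be the set of vertices of $Y$ with no recovery mark. Each vertex belongs to it independently with probability $e^{-1}>1/3$. Except with probability $2\cdot4^me^{-cDm}$, all large $U,U'$ satisfy
$$\sum_{v\in Y^\circ}\lambda N_v(U)^pN_v(U')\ge DKm/6,\tag{6}$$
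$$\sum_{v\in Y^\circ\cap\xi_0}N_v(U')\ge DKm/288.\tag{7}$$

*(ii) Marks and points on $X$.* Put $Q=D/288\ge1$ and
$$X^+=\{u\in X:N_u(Y^\circ\cap\xi_0)\ge QK\}.$$
By (7), $X\setminus X^+$ is not large, so $|X^+|>(\frac12+\kappa)m$. Throughout $[0,1]$, every $u\in X^+$ has $\lambda N_u(\xi_t)^p\ge Q^p\ge Q$.

Let $U_t$ consist of those $u\in X^+$ that, within $[0,t]$, have an infection point of height at most $Q$ with no later recovery mark. Then $U_t\subseteq\xi_t$.

The times $\sigma_u$ that the vertices $u\in X^+$ spend outside $U_t$ during $[0,1]$ are independent. Given $k$ recovery marks at $u$, the time $\sigma_u$ is dominated by a sum of $k+1$ independent exponentials of rate $Q$. Thus
$$\mathbb Ee^{Q\sigma_u/2}\le\mathbb E\,2^{1+\mathrm{Poi}(1)}=2e.$$
Except with probability $(2e)^me^{-\kappa Qm/2}$, we therefore have $\sum_u\sigma_u\le\kappa m$. In that case $|X^+\setminus U_t|\le2\kappa m$ on a set of times of measure at least $1/2$. At those times $U_t$ is large.

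*(iii) Infection points on $Y$.* These are independent of everything revealed so far. Put
$$I_v=\int_0^1\lambda N_v(U_t)^p\,dt\le1.$$
Each $v\in Y^\circ$ independently has a point $(t,h)$ with $h\le\lambda N_v(U_{t-})^p$, with probability $1-e^{-I_v}\ge I_v/2$. Every such $v$ lies in $\xi_1$.

By (6), for large $U'$, the sum of $N_v(U')$ over these vertices has mean at least $DKm/24$. So $\xi_1$ is good except with probability $2^me^{-cDm}$.

Since $\kappa Q\ge cC_1\ell^2$, the three failure probabilities sum to at most $e^{-2\ell^2m}$ when $C_1$ is large. This proves (5).

**Step 4: starting from one vertex.** Suppose $X$ were split into nonempty parts $U,U'$ with no common neighbour. Then $\psi(X)=\psi(U)+\psi(U')$, contradicting the last inequality in (3). Hence $X$ lies in a connected set of $k\le2m-1$ vertices. List them as $v_1,\dots,v_k$ so that each $v_i$ with $i\ge2$ has an earlier neighbour.

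Start from $\{v_1\}$, and consider the event that:

- no $v_i$ has a recovery mark in $[0,1]$;
- no vertex of $X$ has a recovery mark in $[1,2]$;
- each $v_i$ with $i\ge2$ has an infection point of height at most $\lambda$ during $(\frac{i-1}k,\frac ik)$.

Since $n^{-p}\le\lambda\le1$, this event has probability at least $e^{-3m}(\lambda/2n)^{2m}\ge e^{-C\ell m}$. On it, $X\subseteq\xi_t$ throughout $[1,2]$.

Apply (6) and stage (iii) on the interval $[1,2]$, with $U_t=X$. They show that $\xi_2$ is good with conditional probability at least $1/2$. Good configurations are nonempty, so (5) and the Markov property give
$$\mathbb ET\ge\tfrac12e^{-C\ell m}e^{2\ell^2m}\ge e^{\ell^2}$$
for large $n$. ∎

## 4. Stars: proof of Theorem 2

Let $\mathbb E_j$ refer to the start with the centre and $j$ leaves infected. Let $g_k$ be the expected time spent with $k$ infected leaves and an infected centre. For $k\ge1$, let $h_k$ be the corresponding time with a healthy centre, and put $h_{n+1}=0$.

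### The exact formula

We treat every $j$. Start the auxiliary chain from the distribution
$$\mathbb P(Z_0>k)=\mathbf 1\{k<j\}/W_k\qquad(0\le k\le n).$$
This is a valid distribution because $W_0=1$ and $W_k$ increases. For $j=0$ it gives $Z_0=0$. We claim that
$$g_k=W_k\,\mathbb P(Z=k),\qquad h_k=\frac{W_{k-1}}k\,\mathbb P(Z\ge k).\tag{8}$$

Balancing expected entrances and exits gives
$$(k+\lambda k^p)h_k=g_k+(k+1)h_{k+1}\qquad(1\le k\le n),\tag{9}$$
$$\lambda(n-k)g_k+\mathbf 1\{k<j\}=(k+1)(g_{k+1}+h_{k+1})\qquad(0\le k<n),\tag{10}$$
$$g_0+h_1=1.\tag{11}$$
These are the balances for a single healthy-centre state, for all states with more than $k$ infected leaves, and for all transient states. The indicators of these sets span all functions on the $2n+1$ transient states. The generator restricted to the transient states is invertible, so (9)–(11) have a unique solution.

The expressions (8) clearly satisfy (11). They satisfy (9) because $(k+\lambda k^p)W_{k-1}/k=W_k$. After division by $W_k$, equation (10) becomes
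$$\mathbb P(Z>k)-\mathbb P(Z_0>k)=\lambda(n-k)\,\mathbb P(Z=k)-\big(k+1+\lambda(k+1)^p\big)\mathbb P(Z=k+1).$$
This is the forward equation for $\mathbb P(Z_t>k)$, integrated against $e^{-t}dt$. So (8) holds, and summing over $k$ proves (a).

*Remark.* For $p=1$ and $j=0$, the variable $Z_t$ is binomial, and
$$\mathbb EW_Z=\int_0^\infty e^{-t}\Big(1+\frac{\lambda^2(1-e^{-(1+2\lambda)t})}{1+2\lambda}\Big)^ndt.$$
For fixed $\lambda$, this is asymptotic to
$$\Gamma\Big(\frac{2+2\lambda}{1+2\lambda}\Big)\Big(\frac{(1+\lambda)^2}{\lambda^2n}\Big)^{1/(1+2\lambda)}\Big(\frac{(1+\lambda)^2}{1+2\lambda}\Big)^n,$$
which is exactly the expression found by Jo [6].

### Asymptotics of the mean

Put
$$\mu=\lambda n=(\beta n)^{1/(p+1)},\qquad\eta=\max\{\lambda,\beta/\mu\},\qquad\varepsilon=\eta^{1/2}+\mu^{-1/3}.$$
If $\delta\le\frac12\min\{p,1/p\}$, then $\varepsilon=O(n^{-c})$. We can therefore choose $\delta$ so small that
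$$\beta\,\varepsilon^{\min\{p,1\}}\to0.\tag{12}$$
In particular, $\beta\eta\to0$ and $\beta=o(\mu^{1/3})$.

For $1\le i\le3\mu$ we have $\lambda i^{p-1}=O(\eta)$. Comparing the sum defining $\log W_k$ with an integral gives, uniformly for $k\le3\mu$,
$$\log W_k=\frac\beta p\,(k/\mu)^p+O(\beta\eta).\tag{13}$$

Take $j\in\{0,\lceil2\mu\rceil\}$, and put
$$A_j=\sum_{k\le3\mu}g_k=\mathbb E[W_Z;\,Z\le3\mu].$$
By (10), $g_{k+1}+h_{k+1}\le g_k/2$ for $k\ge2\mu$. So the levels above $3\mu$ contribute $o(A_j)$ to $\mathbb E_jT$.

**Time with the centre infected.** Let $Z'$ be the chain with birth rate $\mu$, death rate $k$ and $Z_0'=Z_0$, coupled so that $Z_t\le Z_t'$. Given $Z_0$, the variable $Z_t'$ is the sum of independent $\mathrm{Bin}(Z_0,e^{-t})$ and $\mathrm{Poi}(\mu(1-e^{-t}))$ variables. Hence, conditionally on $Z_0$,
$$\frac d{dt}\mathbb E(Z_t'-Z_t)+\mathbb E(Z_t'-Z_t)=\lambda\,\mathbb E(Z_t+Z_t^p)\le C(\lambda\mu+\beta)\le C\eta\mu.$$
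It follows that $\mathbb E(Z_t'-Z_t)\le C\eta\mu$ for all $t$.

Put $\zeta=1-e^{-\tau}+e^{-\tau}Z_0/\mu$, so that $\zeta\le2+1/\mu$. The Chernoff and Markov inequalities give, uniformly,
$$\mathbb P\big(Z>\mu(\zeta+\varepsilon)\mid Z_0,\tau\big)\le e^{-c\mu^{1/3}},\qquad\mathbb P\big(Z<\mu(\zeta-\varepsilon)\mid Z_0,\tau\big)=o(1).\tag{14}$$
We have $W_k\le e^{C\beta}$ for $k\le3\mu$, and $u\mapsto u^p$ is Hölder continuous of order $\min\{p,1\}$ on $[0,3]$. So (12)–(14) yield
$$A_j\sim\mathbb E\exp(\beta\zeta^p/p).\tag{15}$$

**Time with the centre healthy.** For every fixed $u\ge1$ there is a constant $C_u$ such that, for all $k$,
$$H_k\le\sum_{i=1}^k\frac{W_{i-1}}i\le H_k+C_u+\frac{W_k}u.\tag{16}$$
Indeed, $W_{i-1}/i=(W_i-W_{i-1})/(\lambda i^p)$, so the terms with $\lambda i^p\ge u$ sum to at most $W_k/u$. For the other terms, $\log W_{i-1}\le C\lambda i^p\le Cu$. Therefore $(W_{i-1}-1)/i=O_u(\lambda i^{p-1})$, and these errors sum to $O_u(1)$.

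Apply (16) with $k=Z^*:=\min\{Z,\lfloor3\mu\rfloor\}$. By (14), we have $\mathbb EH_{Z^*}\sim\log\mu$ and $\mathbb EW_{Z^*}=A_j+o(1)$. Letting $n\to\infty$ and then $u\to\infty$, we get from (8)
$$\mathbb E_jT\sim\log\mu+A_j.\tag{17}$$

For $j=0$, the variable $\zeta$ is uniform on $[0,1]$, so
$$A_0\sim\int_0^1e^{\beta w^p/p}\,dw.$$
This integral is bounded when $\beta$ is bounded, and is asymptotic to $e^{\beta/p}/\beta$ when $\beta\to\infty$. Also $\log\mu=(\log n+\log\beta)/(p+1)$. So (b) holds in both cases, and hence in general by passing to subsequences.

### The limit law

Now assume $e^{\beta/p}/\beta=\omega(\log n)$. Then $\beta\to\infty$ and $\mathbb E_0T\sim A_0$.

Let $j=\lceil2\mu\rceil$ and $y=Z_0/\mu$. By (13), for fixed $w\in(0,1)$,
$$\mathbb P(y>w)=e^{-\beta w^p/p+o(1)}.$$
In particular $y\to0$ in probability.

Given $y\le1/2$, the variable $\zeta$ is uniform on $[y,1]$. So this event contributes at most $(1+o(1))A_0$ to (15). Since $\zeta\le\max\{1,y\}$, the event $y>1/2$ contributes at most
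$$e^{\beta/p}\,\mathbb P(y>\tfrac12)+(1+o(1))\,\mathbb EW_{Z_0}.$$
Both terms are $o(A_0)$, because
$$\mathbb EW_{Z_0}=1+\sum_{i=1}^j\frac{W_i-W_{i-1}}{W_{i-1}}=1+\sum_{i=1}^j\lambda i^{p-1}=O(\beta).$$
By (17), $\mathbb E_jT\le(1+o(1))A_0$.

While the number $k$ of infected leaves exceeds $j$, the function $H_k$ has drift at most $\mu/(k+1)-1\le-1/2$. So from any state, the expected time to reach $k\le j$ is at most $2H_n$. By monotonicity, the mean extinction time from every state is then at most
$$2H_n+\mathbb E_jT\le(1+o(1))A_0.$$

Let $\mathcal G$ be the Green matrix of the transient states. We have just shown that its row sums are at most $(1+o(1))A_0$. By monotonicity, its restriction to the states with an infected centre has row sums at least $A_0$.

Kac's moment formula says that $\mathbb E_0T^k$ equals $k!\,\mathcal G^k\mathbf 1$ evaluated at the initial state. Hence $\mathbb E_0T^k\sim k!\,A_0^k$ for every fixed $k$. The exponential law is determined by its moments, which proves (c). ∎

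## 5. Cliques: proof of Theorem 3

The method here is classical; see for example [9]. The number of infected vertices is a birth–death chain with birth rate $\lambda k^p(n-k)$ and death rate $k$.

Let $t_m$ be the expected time spent at $m+1$. Counting crossings gives $t_0=1$ and $(m+1)t_m=\lambda m^p(n-m)t_{m-1}$. Recalling that $\alpha=p-1$, we have
$$\mathbb ET=\sum_{m=0}^{n-1}t_m,\qquad t_m=\frac1{m+1}\prod_{i=1}^m\lambda i^\alpha(n-i).$$

**(a)** Put $a=1-p$. Then
$$t_m=\frac1{m+1}\Big(\frac{M^m}{m!}\Big)^a\prod_{i=1}^m\Big(1-\frac in\Big).$$
Write $m=M+u\sqrt M$. For bounded $u$, Stirling's formula and $M=o(\sqrt n)$ give, uniformly,
$$t_m\sim M^{-1}(2\pi M)^{-a/2}e^{aM}e^{-au^2/2}.$$

Log-concavity of $M^m/m!$ gives $M^m/m!\le CM^{-1/2}e^{M-c|u|}$ for all $m$. This makes the terms with $m<M/2$ negligible, and justifies dominated convergence for the rest. Summing the Gaussian factor gives $\sqrt{2\pi M/a}$, which proves (a).

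**(b)** Define
$$I(y)=y\log c_*+\alpha y\log y-py-(1-y)\log(1-y).$$
With $y=m/n$, Stirling's formula gives
$$t_m\sim\frac{(2\pi yn)^{\alpha/2}\sqrt{1-y}}{yn}\,e^{nI(y)+sy},\tag{18}$$
uniformly on compact subsets of $(0,1)$. It also gives $t_m\le n^Ce^{nI(y)+|s|}$ for all $m$.

The derivative $I'(y)=\log(c_*y^\alpha(1-y))$ is strictly concave. The definitions of $x$ and $c_*$ give $I(0)=I(x)=I'(x)=0$. By Rolle's theorem, $I'$ has another zero $x_0\in(0,x)$.

Thus $I'$ is negative on $(0,x_0)$, positive on $(x_0,x)$, and negative on $(x,1)$. It follows that $I<0$ on $(0,1]\setminus\{x\}$, and that
$$-I''(x)=\frac{1-p(1-x)}{x(1-x)}>0.$$

Fix a small $\theta>0$ and split the sum into three ranges.

- For $m\le\theta n$, we have $t_{m+1}/t_m\le\lambda n(m+1)^\alpha\le1/2$. Also $t_1=O(n^{-\alpha})$. So these terms sum to $1+o(1)$.
- The terms with $y>\theta$ and $|y-x|>\theta$ have an exponentially small sum.
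- For $|y-x|\le\theta$, apply Laplace's method to (18). Since $s=o(\sqrt n)$, these terms sum to
$$(1+o(1))\,\frac{(2\pi xn)^{\alpha/2}\sqrt{1-x}}{xn}\sqrt{\frac{2\pi n}{-I''(x)}}\;e^{xs}.$$

Substituting the value of $I''(x)$ proves (b). ∎
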